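\documentclass[a4paper,leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\rr}[1]{\mathbb R^{#1}}
\newcommand{\cc}[1]{\mathbb C^{#1}}
\newcommand{\cS}{\mathscr S}
\newcommand{\J}{\mathcal J}
\newcommand{\fy}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\eabs}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\dist}{\operatorname{dist}}

\title[Gabor singularities by commutation]{A commutator proof of the propagation of Gabor singularities for quadratic Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Pravda-Starov, Rodino and Wahlberg on Schr\"odinger equations whose Hamiltonian is a quadratic form with non-negative real part: at positive times the Gabor singularities lie in the singular space, where they follow the Hamilton flow of the imaginary part of the form. The proof needs no formula for the kernel or the symbol of the solution operator. It rests on the boundedness of this operator on $L^2$ and on its commutation relation with position and momentum, which we derive directly.
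\end{abstract}

\keywords{Quadratic operator, Gabor wave front set, Gabor matrix, singular space. MSC 2020 codes: 35A18, 35A21, 35Q40, 47D06}

\maketitle

\section{Introduction}

This note concerns the Cauchy problem
\begin{equation}\label{cp}
\left\{
\begin{array}{rl}
\partial_t u(t,x)+q^w(x,D)u(t,x)&=0,\qquad t\geq0,\quad x\in\rr d,\\
u(0,\cdot)&=u_0\in\cS'(\rr d).
\end{array}
\right.
\end{equation}
Here $q^w(x,D)$ is the Weyl quantization of a quadratic form $q(X)=\langle X,QX\rangle$ on $T^*\rr d=\rr{2d}$, where $Q\in\cc{2d\times2d}$ is symmetric and $\re Q\geq0$. The Hamilton map of $q$ is
\[
F=\J Q,\qquad \J=\begin{pmatrix}0&I_d\\-I_d&0\end{pmatrix},
\]
and its singular space, in the sense of Hitrik and Pravda-Starov \cite{HP}, is
\begin{equation}\label{S}
S=\Big(\bigcap_{j=0}^{2d-1}\Ker\big[\re F(\im F)^j\big]\Big)\cap\rr{2d}.
\end{equation}

Write $U_t=e^{-tq^w(x,D)}$ for the solution operator of \eqref{cp} and $WF$ for H\"ormander's Gabor wave front set \cite{H91}. Pravda-Starov, Rodino and Wahlberg proved in \cite[Theorem~6.2]{PRW} that
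\begin{equation}\label{main}
WF(U_tu_0)\subseteq\Big(e^{2t\im F}\big(WF(u_0)\cap S\big)\Big)\cap S,\qquad t>0.
\end{equation}
Their proof starts from H\"ormander's theorem \cite{H95} that the kernel of $U_t$ is a Gaussian oscillatory integral. They parametrize positive complex Lagrangians, estimate the wave front set of the kernel, and apply the calculus of wave front sets of kernels from \cite{H91}.

The same description of the kernel underlies the versions of \eqref{main} for polynomial singularities \cite{Wa}, exponential singularities \cite{CW} and time-dependent Hamiltonians \cite{P}. White \cite{Wh} obtained an equality for the analytic global wave front set by another method, which represents $U_t$ on the Bargmann side as a Fourier integral operator in the complex domain. Trapasso \cite{Tr} estimated the Gabor matrix of $U_t$ by means of the Mehler formula, for symplectic $S$ and under a diagonalizability assumption. We also mention the polar decomposition of $U_t$ in \cite{AB} and the study of $U_t$ as an element of the metaplectic semigroup in \cite{GRT}. All these works make use of a structural description of the solution operator.

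Our purpose is to prove \eqref{main}, in full generality, without such a description (Theorem~\ref{mainthm}). The ingredients are as follows. With $Z=(x,D)$ and $T=e^{-2itF}$ one has
\begin{equation}\label{introegorov}
ZU_t=TU_tZ.
\end{equation}
If we test this identity on two wave packets, centered at $w$ and $z$ in $\rr{2d}$, and use that $U_t$ is bounded on $L^2$, we find that the Gabor matrix of $U_t$ is $O(\eabs{z-Tw}^{-n})$ for every $n$. The main observation is that this works for a complex matrix $T$, and that the imaginary part of $z-Tw$ then accounts for the regularizing effect. Neither positivity nor the symplectic property of $T$ is used. We obtain
\begin{equation}\label{introincl}
WF(U_tu_0)\subseteq e^{-2itF}\,WF(u_0)
\end{equation}
as an inclusion in $\cc{2d}$. Since wave front sets are real, a singularity must travel on an orbit of the complex flow that stays real, and such an orbit lies in $S$.

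Several of the ideas are known. The identity \eqref{introegorov} is in Howe \cite[Section~19]{Howe} and H\"ormander \cite[proof of Proposition~5.8]{H95}; see \cite{G} for its history. To be independent of Gaussian kernels we prove it by Nelson's method of analytic vectors \cite{N}, applied to Hermite functions as is customary for the metaplectic representation (cf.\ \cite[Chapter~4]{F}). For real Hamiltonians, localization of wave packets along the flow is a standard technique \cite{Ta}, and Cordero, Nicola and Rodino \cite{CNR} deduced propagation of Gabor singularities from decay of the Gabor matrix. Finally, \eqref{introincl} is equivalent to \cite[Lemma~6.1]{PRW}, and the idea of applying it at intermediate times comes from that paper. No result of \cite{PRW} is used below.

Section~\ref{prelim} lists the standard facts that we take for granted. Section~\ref{solop} proves \eqref{introegorov}, together with the continuity of $U_t$ on $\cS$ and $\cS'$. Section~\ref{gabor} shows that \eqref{introegorov} implies \eqref{introincl}, and Section~\ref{propag} completes the proof of \eqref{main}. Section~\ref{heat} illustrates the argument with the heat equation.

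\section{Preliminaries}\label{prelim}

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and the inner product of $L^2=L^2(\rr d)$. The latter is conjugate linear in the second argument and is extended to $\cS'\times\cS$. For $z\in\cc{2d}$, $|z|$ is the Hermitian norm and $\eabs z=(1+|z|^2)^{1/2}$, so that $\eabs{z+w}\leq\sqrt2\eabs z\eabs w$. A cone is a set invariant under multiplication by positive numbers. The constants implied by $\lesssim$ never depend on the phase space variables $z,w$.

Let $Z$ be the column of symmetric operators
\[
(Z_1,\dots,Z_{2d})=(x_1,\dots,x_d,D_1,\dots,D_d),\qquad D_j=-i\partial_{x_j}.
\]
Thus $Zf$ is a column of $2d$ functions. Operators act on such columns entry by entry, and this action commutes with multiplication by constant matrices. We have $[Z_j,Z_k]=i\J_{jk}$. A tempered distribution $f$ is in $\cS$ exactly when all the products $Z_{j_1}\cdots Z_{j_n}f$, $n\geq0$, are in $L^2$, and their $L^2$ norms define the topology of $\cS$.

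Let $E_k$ be the span of the orthonormal Hermite functions $h_\alpha$ with $|\alpha|\leq k$. The space $E=\bigcup_kE_k$ is dense in $\cS$. The relations
\[
(x_j+iD_j)h_\alpha=\sqrt{2\alpha_j}\,h_{\alpha-e_j},\qquad
(x_j-iD_j)h_\alpha=\sqrt{2(\alpha_j+1)}\,h_{\alpha+e_j}
\]
give
\begin{equation}\label{hermite}
Z_jh\in E_{k+1},\qquad\|Z_jh\|\leq\sqrt{2(k+1)}\,\|h\|,\qquad h\in E_k,\quad 1\leq j\leq 2d.
\end{equation}

For $z=(x,\xi)\in\rr{2d}$ the unitary operator $\Pi(z)f(y)=e^{i\langle y,\xi\rangle}f(y-x)$ satisfies
\begin{equation}\label{shift}
Z\,\Pi(z)=\Pi(z)(Z+z).
\end{equation}
Fix $\fy\in\cS$ with $\|\fy\|=1$. The short-time Fourier transform of $u\in\cS'$ is $V_\fy u(z)=(u,\Pi(z)\fy)$. For some $m\geq0$ depending on $u$ we have
\begin{equation}\label{poly}
|V_\fy u(z)|\lesssim\eabs z^m,\qquad z\in\rr{2d},
\end{equation}
and $u$ is recovered by the inversion formula \cite[Section~11.2]{Gr}
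\begin{equation}\label{inversion}
(u,g)=(2\pi)^{-d}\int_{\rr{2d}}V_\fy u(w)\,(\Pi(w)\fy,g)\,dw,\qquad g\in\cS.
\end{equation}

We use the usual description of the Gabor wave front set $WF(u)\subseteq\rr{2d}\setminus\{0\}$ by this transform (\cite[Proposition~6.8]{H91}, \cite[Corollary~4.3]{RW}). A point of $\rr{2d}\setminus\{0\}$ lies outside $WF(u)$ if and only if it belongs to an open cone $\Gamma\subseteq\rr{2d}\setminus\{0\}$ such that, for every $N\geq0$,
\begin{equation}\label{decay}
|V_\fy u(z)|\lesssim\eabs z^{-N},\qquad z\in\Gamma.
\end{equation}

Lastly we recall how the solution operator is defined. Give $A=q^w(x,D)$ the domain $\{f\in L^2:Af\in L^2\}$. Since $\re Q\geq0$, the operator $-A$ generates a strongly continuous semigroup of contractions on $L^2$ \cite[pp.~425--426]{H95}, and this semigroup is $(U_t)_{t\geq0}$. We assume nothing else about it.

\section{The solution operator and its commutation relation}\label{solop}

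As $Q$ is symmetric, $A=\sum_{j,k}Q_{jk}Z_jZ_k$. Hence
\[
[Z_l,A]=i\sum_{j,k}Q_{jk}(\J_{lj}Z_k+\J_{lk}Z_j)=2i(FZ)_l,
\]
that is,
\begin{equation}\label{comm}
ZA=(A+2iF)Z\qquad\text{on }\cS.
\end{equation}
The next result is the exponentiated form of this identity.

\begin{prop}\label{egorovprop}
For each $t\geq0$ the operators $U_t$ and $U_t^*$ are continuous on $\cS$, and
\begin{equation}\label{egorov}
ZU_tf=e^{-2itF}U_tZf,\qquad f\in\cS.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{hermite}, $A$ maps $E_k$ into $E_{k+2}$ with norm at most $C(k+2)$, where $C>0$ depends only on $Q$. So
\[
\|A^nh\|\leq C^n(k+2)(k+4)\cdots(k+2n)\|h\|,\qquad h\in E_k.
\]
Suppose first that $0\leq t<1/(2C)$. By the ratio test, $\sum_nt^n\|A^nh\|/n!<\infty$ for every $h\in E$. The $n$th derivative of $s\mapsto U_sh$ is $U_s(-A)^nh$, whose norm is at most $\|A^nh\|$. Taylor's formula therefore gives
\begin{equation}\label{series}
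U_th=\sum_{n=0}^\infty\frac{(-t)^n}{n!}A^nh,\qquad h\in E,
\end{equation}
with absolute convergence in $L^2$. We apply $Z$ term by term, which is allowed in $\cS'$, and use \eqref{comm}:
\[
ZU_th=\sum_{n=0}^\infty\frac{(-t)^n}{n!}(A+2iF)^nZh=e^{-2itF}U_tZh.
\]
For the last equality, note that $A$ commutes with $F$ and that the entries of $Zh$ are in $E$. The sum is thus the Cauchy product of the absolutely convergent series for $e^{-2itF}$ and $U_tZh$. Both sides of \eqref{egorov} are continuous from $\cS$ to $(\cS')^{2d}$, so \eqref{egorov} extends from $E$ to $\cS$.

By repeated use of \eqref{egorov}, $Z_{j_1}\cdots Z_{j_n}U_tf$ is a linear combination of the functions $U_tZ_{k_1}\cdots Z_{k_n}f$, with coefficients independent of $f\in\cS$. Since $U_t$ is bounded on $L^2$, it is continuous on $\cS$. This continuity and \eqref{egorov} now follow for all $t\geq0$ from $U_t=(U_{t/n})^n$.

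The form $\overline q$ also has non-negative real part, and $(Ah,h')=(h,\overline q^{\,w}(x,D)h')$ for $h,h'\in E$. By \eqref{series} for $q$ and $\overline q$, we have $U_t^*=e^{-t\overline q^{\,w}(x,D)}$ for small $t$, and hence for all $t\geq0$. So $U_t^*$ is continuous on $\cS$ as well.
\end{proof}

Consequently $(U_tu,g)=(u,U_t^*g)$, $u\in\cS'$, $g\in\cS$, defines the unique continuous extension of $U_t$ to $\cS'$. By duality, $U_{s+t}=U_sU_t$ holds on $\cS'$ for $s,t\geq0$.

\section{The Gabor matrix and the Gabor wave front set}\label{gabor}

Throughout this section $T\in\cc{2d\times2d}$ is any invertible matrix, and $U$ is a bounded operator on $L^2$ such that $U$ and $U^*$ are continuous on $\cS$ and
\begin{equation}\label{intertwine}
ZUf=TUZf,\qquad f\in\cS.
\end{equation}
We extend $U$ to $\cS'$ by duality. First we estimate its Gabor matrix.

\begin{lem}\label{matrix}
For all $f,g\in\cS$ and $n\geq0$,
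\[
|(U\Pi(w)f,\Pi(z)g)|\lesssim\eabs{z-Tw}^{-n},\qquad z,w\in\rr{2d}.
\]
\end{lem}

\begin{proof}
Put $K(f,g)=(U\Pi(w)f,\Pi(z)g)$. We compute the vector $(ZU\Pi(w)f,\Pi(z)g)\in\cc{2d}$ in two ways. By the symmetry of the $Z_j$ and \eqref{shift}, it equals $K(f,Zg)+zK(f,g)$. By \eqref{intertwine} and \eqref{shift}, it equals $TK(Zf,g)+Tw\,K(f,g)$. Hence
\begin{equation}\label{key}
(z-Tw)\,K(f,g)=TK(Zf,g)-K(f,Zg).
\end{equation}
The estimate holds for $n=0$ because $U$ is bounded on $L^2$. If it holds for some $n$ and all $f,g\in\cS$, then by \eqref{key} it holds for $n+1$ and all $f,g\in\cS$.
\end{proof}

In the next statement $T\,WF(u)$ is a subset of $\cc{2d}$.

\begin{prop}\label{WFprop}
For every $u\in\cS'$ we have $WF(Uu)\subseteq T\,WF(u)$.
\end{prop}

\begin{proof}
Let $X\in\rr{2d}\setminus\{0\}$ satisfy $T^{-1}X\notin WF(u)$. If $T^{-1}X$ is real, choose an open cone $\Gamma\subseteq\rr{2d}\setminus\{0\}$ containing it on which \eqref{decay} holds. Otherwise put $\Gamma=\emptyset$. In both cases $\Sigma=T(\rr{2d}\setminus\Gamma)$ is a closed cone in $\cc{2d}$ that does not contain $X$. So for small $\ep>0$ the open cone
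\[
\Gamma'=\{z\in\rr{2d}:\dist(z,\Sigma)>\ep|z|\}
\]
contains $X$. Let $N\geq0$ and let $m$ be as in \eqref{poly}. We claim that
\begin{equation}\label{claim}
\eabs z^N|V_\fy u(w)|\lesssim\eabs{z-Tw}^{N+m},\qquad z\in\Gamma',\quad w\in\rr{2d}.
\end{equation}
For $w\in\Gamma$ this follows from \eqref{decay} and $\eabs z\lesssim\eabs{z-Tw}\eabs w$. For $w\notin\Gamma$ we have $\ep|z|<|z-Tw|$, hence also $|w|\lesssim|Tw|\lesssim|z-Tw|$, and \eqref{claim} follows from \eqref{poly}.

Taking $g=U^*\Pi(z)\fy$ in \eqref{inversion} gives
\[
V_\fy(Uu)(z)=(2\pi)^{-d}\int_{\rr{2d}}V_\fy u(w)\,(U\Pi(w)\fy,\Pi(z)\fy)\,dw.
\]
By \eqref{claim} and Lemma~\ref{matrix} with $n=N+m+2d+1$,
\[
\eabs z^N|V_\fy(Uu)(z)|\lesssim\int_{\rr{2d}}\eabs{z-Tw}^{-2d-1}\,dw,\qquad z\in\Gamma'.
\]
The last integral is bounded uniformly in $z$, because
\[
|\re(T^{-1}z)-w|\leq|T^{-1}z-w|\lesssim|z-Tw|.
\]
Since $N$ is arbitrary, $X\notin WF(Uu)$.
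\end{proof}

\section{Propagation in the singular space}\label{propag}

We can now prove \cite[Theorem~6.2]{PRW}. The Hamilton vector field of $\im q$ is $H_{\im q}(X)=\J\nabla\im q(X)=2(\im F)X$, so its flow is $\exp(tH_{\im q})=e^{2t\im F}$.

\begin{thm}[Pravda-Starov, Rodino, Wahlberg]\label{mainthm}
Let $q$ be a complex quadratic form on $T^*\rr d$ with $\re q\geq0$ and singular space $S$. For all $u\in\cS'(\rr d)$ and $t>0$,
\[
WF\big(e^{-tq^w(x,D)}u\big)\subseteq\Big(\exp(tH_{\im q})\big(WF(u)\cap S\big)\Big)\cap S.
\]
\end{thm}

\begin{proof}
Let $X\in WF(U_tu)$ and put $X(s)=e^{2isF}X$. For $0\leq s\leq t$, Proposition~\ref{egorovprop} allows us to apply Proposition~\ref{WFprop} with $U=U_s$ and $T=e^{-2isF}$. As $U_tu=U_s(U_{t-s}u)$, we get
\begin{equation}\label{orbit}
X(s)\in WF(U_{t-s}u)\subseteq\rr{2d},\qquad0\leq s\leq t.
\end{equation}
The curve $X(s)$ is thus real on an interval of positive length. Separating real and imaginary parts in $X'(s)=2iFX(s)$ yields
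\[
X'(s)=-2(\im F)X(s),\qquad(\re F)X(s)=0,\qquad0\leq s\leq t.
\]
Differentiate the second equation $j$ times and use the first. This gives $\re F(\im F)^jX(s)=0$ for all $j\geq0$, so $X(s)\in S$ for $0\leq s\leq t$. In particular $X\in S$, and $X(t)\in WF(u)\cap S$ by \eqref{orbit}. Finally, the first equation shows that $X=e^{2t\im F}X(t)$.
\end{proof}

\begin{rem}
For $r\geq0$ define $WF_r(u)$ like $WF(u)$, but require \eqref{decay} only for $N=r$ (cf.\ \cite{Wa}). The proof of Proposition~\ref{WFprop} treats one exponent $N$ at a time, with the same exponent in the hypothesis and the conclusion. Hence that proposition and Theorem~\ref{mainthm} hold with $WF_r$ on both sides.
\end{rem}

\section{An example: the heat equation}\label{heat}

For $q(x,\xi)=|\xi|^2$ we have $U_t=e^{t\Delta}$, $S=\rr d\times\{0\}$, and $Tw=(y-2it\eta,\eta)$ for $T=e^{-2itF}$ and $w=(y,\eta)$. Lemma~\ref{matrix} reads
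\[
|(e^{t\Delta}\Pi(w)\fy,\Pi(z)\fy)|\lesssim\big(1+|z-w|^2+4t^2|\eta|^2\big)^{-n/2},\qquad z,w\in\rr{2d}.
\]
The term $|z-w|^2$ comes from the real part of $z-Tw$ and keeps the singularities in place. The term $4t^2|\eta|^2$ comes from the imaginary part and removes those outside $S$. Accordingly, Proposition~\ref{WFprop} alone gives
\[
WF(e^{t\Delta}u)\subseteq WF(u)\cap(\rr d\times\{0\}),\qquad t>0,\quad u\in\cS'(\rr d).
\]

\end{document}
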